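\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reminder}[theorem]{Reminder}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\def\A{\mathcal A}\def\B{\mathcal B}\def\F{\mathcal F}
\def\M{\mathcal M}\def\N{\mathcal N}\def\PP{\mathcal P}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\ii{\mathrm i}
\def\Vir{\mathfrak{Vir}_{1/2}}\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}

\title{Connes fusion for the Neveu-Schwarz algebra\\
\textit{A short proof by relative commutants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Palcoux's theorems on the Connes fusion and the
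Jones-Wassermann subfactors of the Neveu-Schwarz discrete series. In the coset
construction, a sector of $LSU(2)$ at level $\ell$ can be chosen to undo a
sector at level $\ell+2$. It then restricts to an endomorphism of the local
Neveu-Schwarz algebra. The fusion rules follow by composing these
endomorphisms, and the index by multiplying two isometries.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Wassermann \cite{W} computed the Connes fusion of the positive energy
representations of $LSU(n)$. The discrete series of the Neveu-Schwarz algebra
$\Vir$ comes from $LSU(2)$ by the coset construction of Goddard, Kent and Olive
\cite{GKO}, and there are two established ways to carry the fusion over to it.

Palcoux \cite{P} constructs primary fields for $\Vir$ and computes their
braiding. From this he derives von Neumann density and a transport formula, and
then the fusion rules and the indices.

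Xu \cite{X1} treats cosets of type $A$ in general. He first proves that the
coset and the subgroup together generate a subfactor of finite index, and then
applies $\alpha$-induction (see also Longo \cite{L2}). Carpi, Kawahigashi and
Longo \cite[\S6.4]{CKL} apply this theory to the even part of the
Neveu-Schwarz net.

There are also general comparison theorems between vertex operator algebras and
conformal nets, due to Gui \cite{G} and, for all strongly rational unitary
algebras, to the preprint \cite{O}. These rest on the tensor category theory of
vertex algebras, and they reduce Connes fusion to algebraic fusion.

\subsection{Overview of the paper}
We keep the two inputs common to \cite{P} and \cite{X1,CKL}: Wassermann's
theorem for $LSU(2)$, of which we use only the statement, and the coset
decomposition. The other results we quote are the usual energy estimates and
general theorems on nets and von Neumann algebras. The passage from $LSU(2)$ to
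$\Vir$ is proved in full. It uses no primary field, braiding,
$\alpha$-induction or von Neumann density for $\Vir$, and it does not need the
coset inclusion to have finite index.

\subsection{Main results}
Fix $\ell\ge1$ and put $m=\ell+2$. Let $\Lambda$ be the set of pairs $(i,j)$ in
$\frac12\Z$ with $0\le 2i\le\ell$, $0\le 2j\le\ell+2$ and $i-j\in\Z$. With
$p=2i+1$ and $q=2j+1$, let $H_{ij}$ be the Hilbert space of the irreducible
unitary $\Vir$-module with
\[
c=\frac32\Big(1-\frac8{m(m+2)}\Big),\qquad
h_{ij}=\frac{((m+2)p-mq)^2-4}{8m(m+2)}.
\]
We grade $H_{ij}$ so that its lowest weight vector has parity $i-j$. Let
$\langle a,b\rangle_k$ be the set of $c\in\{|a-b|,|a-b|+1,\dots,a+b\}$ with
$a+b+c\le k$.

Fix an open, non-empty, non-dense interval $I$ of the circle, and let $I^c$ be
the interior of its complement. Let $\N_{ij}(I)$ be the von Neumann algebra
generated on $H_{ij}$ by the fields of $\Vir$ smeared in $I$. The symbol
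$\natural$ denotes the supercommutant.

\begin{theorem}[Connes fusion]\label{A}
For $(i,j),(i',j')\in\Lambda$ there is an even unitary isomorphism of bimodules
\[
H_{ij}\boxtimes H_{i'j'}\cong
\bigoplus_{i''\in\langle i,i'\rangle_\ell,\ j''\in\langle j,j'\rangle_{\ell+2}}
H_{i''j''}.
\]
\end{theorem}

\begin{theorem}[Haag-Araki duality]\label{B}
$\N_{00}(I)=\N_{00}(I^c)^\natural$.
\end{theorem}

\begin{theorem}[Jones-Wassermann subfactor]\label{C}
The inclusion $\N_{ij}(I)\subset\N_{ij}(I^c)^\natural$ is an irreducible
inclusion of hyperfinite III$_1$ factors. It has finite depth and index
\[
\frac{\sin^2(p\pi/m)}{\sin^2(\pi/m)}\cdot
\frac{\sin^2(q\pi/(m+2))}{\sin^2(\pi/(m+2))}.
\]
It is isomorphic to the tensor product of the hyperfinite III$_1$ factor with
the II$_1$ inclusion
\[
\Big(\bigcup_n 1\boxtimes\End_{\Vir}(H_{ij}^{\boxtimes n})\Big)''\subset
\Big(\bigcup_n\End_{\Vir}(H_{ij}^{\boxtimes n+1})\Big)''.
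\]
\end{theorem}

\begin{remark}
Endomorphisms of graded modules are understood to be even. The labels $(i,j)$
and $(\frac\ell2-i,\frac\ell2+1-j)$ give the same module with opposite
gradings, and \cite{P} identifies them. Reversing the grading of one factor
only reverses the grading of a fusion product. It changes neither
supercommutants nor even endomorphisms. So we recover the statements of
\cite{P} by forgetting parities.
\end{remark}

\subsection{Local von Neumann algebras}
Let $M$ be the local algebra of three real fermions and of $LSU(2)$ at level
$\ell$. It contains the local algebra $P$ of $LSU(2)$ at level $\ell+2$, and
the local algebra $N$ of $\Vir$. Section 2 shows that $N$ and $P$ are each
other's commutants in $M$. These facts are essentially known. The argument for
$P'\cap M=N$ follows \cite[\S2.1]{X1}. The other equality is of the kind proved
by K\"oster \cite{K}; our short proof is in the spirit of Carpi and Weiner's
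use of non-smooth vector fields \cite{CW}.

\subsection{Absorption}
The loop group representations give endomorphisms $\sigma_i$ of $M$ and
$\lambda_j$ of $P$. Section 3 contains the main step: for $(i,j)\in\Lambda$, an
inner perturbation $\theta$ of $\sigma_i$ satisfies
\[
\theta\circ\lambda_j=\id_P .
\]
Such a $\theta$ preserves $P'\cap M=N$, and $\theta|_N$ represents $H_{ij}$.

The idea of describing coset sectors through $\sigma_i$ and $\lambda_j$ is Xu's
(\cite[\S4]{X1}, see also \cite{X2}), and this is the closest earlier work. Our
multiplicity space $W$ is analogous to the invariants functor used by McRae
\cite{Mc} for vertex algebras. What we add is a direct proof of the identity
above, before any index is known to be finite, and the deduction of the
theorems from it.

\subsection{Connes fusion and subfactors}
If $\theta\lambda=\theta'\lambda'=\id_P$, then
$(\theta'\theta)(\lambda\lambda')=\id_P$. This gives all the fusion rules at
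once. If the isometries $s$ and $r$ express the self-duality of $\theta$ and
$\lambda$, then $sr$ lies in $N$ and expresses that of $\theta|_N$. This gives
irreducibility and the index. As in \cite{P}, the splitting into a II$_1$
inclusion then follows from Popa's classification.

\section{Local von Neumann algebras}

\subsection{Recall on nets}
Hilbert spaces are separable and $\Z_2$-graded, possibly trivially. The grading
operator is $\Gamma$, the degree of $x$ is $\partial x$, and $A_\ev$ is the
even part of an algebra $A$.

Let $\mathbf G$ be the universal cover of the M\"obius group. An interval $J$
has a one-parameter group of \emph{dilations}, fixing both endpoints. It also
has two parabolic groups of \emph{translations} $\tau_t$, each fixing one
endpoint, with $\tau_tJ\subset J$ for $t\ge0$. These two groups generate
$\mathbf G$. In a positive energy representation their generators are
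semibounded.

\begin{definition}
A \emph{net} on $H_0\ne\C$ is an increasing family of graded von Neumann
algebras $\A(J)$, which supercommute for disjoint intervals. It is covariant
under an even positive energy representation of $\mathbf G$. The invariant
vectors are the multiples of an even unit vector $\Omega$, which is cyclic for
$\bigvee_J\A(J)$.
\end{definition}

\begin{reminder}[{\cite[\S2.2]{CKL}}]\label{net}
A net acts irreducibly, and $\Omega$ is cyclic and separating for each $\A(J)$.
The modular unitaries of $(\A(J),\Omega)$ are the dilations of $J$, and $\A(J)$
is a III$_1$ factor.
\end{reminder}

The next lemma is the usual Takesaki devissage.

\begin{lemma}\label{dev}
Let $\A$ be a net.
\begin{enumerate}
\item[(a)] Let $\B(J)\subset\A(J)$ be a covariant family of von Neumann
subalgebras. There is a faithful normal conditional expectation of $\A(J)$ onto
$\B(J)$. If $x\in\A(J)$ and $x\Omega\in\overline{\B(J)\Omega}$, then
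$x\in\B(J)$.
\item[(b)] $\A(J)=\A(J^c)^\natural$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The modular group preserves $\B(J)$. By Takesaki's theorem \cite{T} there
is an expectation $E$ with $E(x)\Omega=ex\Omega$, where $e$ projects onto
$\overline{\B(J)\Omega}$. If $ex\Omega=x\Omega$, then $x=E(x)$.

(b) With $\kappa=(1-\ii\Gamma)/(1-\ii)$ we have
$\A(J^c)^\natural=\kappa\A(J^c)'\kappa^*$. So the modular group of this algebra
is given by dilations. It preserves the subalgebra $\A(J)$, for which $\Omega$
is cyclic, and the argument of (a) applies.
\end{proof}

\subsection{Bimodules and endomorphisms}
A \emph{bimodule} over $\A$ is a graded Hilbert space $X$ with supercommuting
normal graded actions $\pi_X$ of $\A(I)$ and $\A(I^c)$. The sign $\cong$
denotes even unitary equivalence.

\begin{definition}[\cite{W,P}]
Let $\mathcal X$ be the space of bounded maps $H_0\to X$ superintertwining
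$\A(I^c)$. Let $\mathcal Y$ be the space of bounded maps $H_0\to Y$
superintertwining $\A(I)$. The \emph{Connes fusion} $X\boxtimes Y$ is the
separated completion of $\mathcal X\otimes\mathcal Y$ for
\[
(x_1\otimes y_1,x_2\otimes y_2)=
(-1)^{(\partial x_1+\partial x_2)\partial y_2}
(x_2^*x_1y_2^*y_1\Omega,\Omega).
\]
The algebra $\A(I)$ acts on the first factor, and $\A(I^c)$ on the second with
the rule of signs.
\end{definition}

Homomorphisms of algebras are normal, unital and graded. For homomorphisms with
values in $A$, we write $\phi\simeq\bigoplus\phi_\alpha$ if
$\phi=\sum s_\alpha\phi_\alpha(\cdot)s_\alpha^*$ for finitely many \emph{even}
isometries $s_\alpha\in A$ with $\sum s_\alpha s_\alpha^*=1$. With one summand,
this is equivalence by an even unitary. If $\rho$ is an endomorphism of
$\A(I)$, then ${}_\rho Y$ is $Y$ with $\A(I)$ acting through $\pi_Y\circ\rho$.

\begin{lemma}\label{comp}
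\begin{enumerate}
\item[(a)] The even bimodule maps ${}_\rho H_0\to{}_{\rho'}H_0$ are the
$z\in\A(I)_\ev$ with $z\rho(\cdot)=\rho'(\cdot)z$.
\item[(b)] ${}_\rho H_0\boxtimes Y\cong{}_\rho Y$. In particular
${}_\rho H_0\boxtimes{}_{\rho'}H_0\cong{}_{\rho'\rho}H_0$, and the even
endomorphisms $z\boxtimes1$ and $1\boxtimes z'$ become $\rho'(z)$ and $z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{dev}(b) gives (a), and also $\mathcal X=\A(I)$ for
$X={}_\rho H_0$. The map $x\otimes y\mapsto\pi_Y(x)y\Omega$ is isometric,
because moving $\pi_Y(x_2^*x_1)$ past $y_2^*$ produces the sign in the inner
product. It carries the two actions and the endomorphisms to the stated ones.

As $\A(I)$ is a type III factor, some unitary $u:H_0\to Y$ intertwines it in
the ordinary sense. The vectors $y\Omega$ with $y\in u\A(I)'$ are dense. If
$y_0,y_1$ are the even and odd parts of $y$, then $y_0+y_1\Gamma$ belongs to
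$\mathcal Y$ and has the same value at $\Omega$. So the isometry is onto.
\end{proof}

\subsection{Recall on loop groups and the coset construction}
Let $H_i^k$, for $0\le 2i\le k$, be the irreducible positive energy
representation of $LSU(2)$ of level $k$ and spin $i$. Let $X^1,X^2,X^3$ be its
currents. All test functions below are real and smooth.

\begin{reminder}[Wassermann \cite{W}]\label{was}
\begin{enumerate}
\item[(a)] The unitaries $e^{\ii X^a(f)}$ with $f\in C_c^\infty(J)$ generate a
net of hyperfinite factors $\A_k(J)$ on $H_0^k$. There is a normal
representation $\pi_i^k$ of $\A_k(J)$ on $H_i^k$ sending them to the
corresponding unitaries.
\item[(b)] The bimodules $H_i^k$ are irreducible and pairwise inequivalent.
\item[(c)] $H_i^k\boxtimes H_{i'}^k\cong
\bigoplus_{i''\in\langle i,i'\rangle_k}H_{i''}^k$.
\end{enumerate}
\end{reminder}

Let $F$ be the Fock space of three real Neveu-Schwarz fermions $\psi^a$. Their
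smearings are bounded and generate a net of hyperfinite factors $\F(J)$. Put
$K_i=F\otimes H_i^\ell$, graded by fermion parity.

\begin{reminder}[Coset construction \cite{GKO,KW}]\label{gko}
The space $K_i$ carries currents $Y^a$ of level $\ell+2$, and fields $L,G$ of
$\Vir$ commuting with them. For constants $c_1,c_2,c_3$ independent of $i$,
\[
Y^1=X^1+c_1\psi^2\psi^3\ \text{(and cyclically)},\qquad
G=c_2\sum_a\psi^aX^a+c_3\psi^1\psi^2\psi^3 .
\]
Under these fields, and compatibly with the action of $\mathbf G$,
\begin{equation}\label{dec}
K_i=\bigoplus_{j\,:\,(i,j)\in\Lambda}H_{ij}\otimes H_j^{\ell+2}.
\end{equation}
\end{reminder}

The lowest energy of the $j$-th summand exceeds that of $K_i$ by
\[
h_{ij}+\frac{j(j+1)}{m+2}-\frac{i(i+1)}m=\frac{(i-j)^2}2 .
\]
So \eqref{dec} respects our gradings. Both parities occur in $H_{ij}$, since
$G_{-3/2}$ does not kill the lowest weight vector. Also, $h_{ij}=0$ means
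$p+m(i-j)=\pm1$, so
\begin{equation}\label{zero}
h_{ij}=0\iff(i,j)=(0,0)\ \text{ or }\ (i,j)=(\tfrac\ell2,\tfrac\ell2+1).
\end{equation}
The symbols $L_n$ always denote the modes of the coset field $L$.

\begin{reminder}[{Energy estimates \cite{GW}, \cite{W}, \cite[\S6]{CKL}}]
\label{sob}
Let $D$ be the energy operator of $K_i$ or $H_{ij}$, and $\Phi$ one of the
fields above acting there. Then
$\|\Phi_n\xi\|\le C(1+|n|)^{3/2}\|(1+D)\xi\|$. The smeared fields
$\Phi(f)=\sum\hat f(n)\Phi_n$ preserve the smooth vectors of $D$. They are
essentially self-adjoint on the finite energy vectors, and covariant under
$\mathbf G$.
\end{reminder}

For odd fields $f$ is antiperiodic; on an interval we identify it with a
function by lifting the interval to $\mathbb R$. A smooth function vanishing
outside $J$ is a $C^\infty$-limit of elements of $C_c^\infty(J)$. By strong
resolvent convergence, both classes of test functions generate the same von
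Neumann algebras.

\subsection{Local algebras of the coset}
The algebras $\M(J)=\F(J)\otimes\A_\ell(J)$ form a net on $K_0$. They act on
$K_i$ through $\pi_i=\id\otimes\pi_i^\ell$.

\begin{lemma}\label{aff}
Let $\Phi$ be $Y^a$, $G$ or $L$, and let $f\in C_c^\infty(J)$. The unitary
$e^{\ii\Phi(f)}$ on $K_0$ belongs to $\M(J)$, and $\pi_i$ sends it to the
corresponding unitary on $K_i$.
\end{lemma}
\begin{proof}
Work on $\bigoplus K_i$ with $\pi=\bigoplus\pi_i$, and let $y\in\pi(\M(J))'$.
We must show that $y$ commutes with $e^{\ii\Phi(f)}$. By essential
self-adjointness, it suffices to prove
\begin{equation}\label{weak}
(yT\xi,\eta)=(y\xi,T^*\eta)
\end{equation}
for $T=\Phi(f)$ and finite energy vectors $\xi,\eta$. This identity holds, for
all smooth vectors, when $T$ is a product of smeared fields affiliated with
$\pi(\M(J))$.

The fields $Y^a$ and $G$ are linear combinations of products
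$\phi^1\cdots\phi^s$ of distinct fermions and at most one current. The factors
of such a product supercommute exactly. Convolve each factor with an approximate
identity $\delta_\varepsilon\in C_c^\infty(-\varepsilon,\varepsilon)$, and
integrate the product against $f$. For small $\varepsilon$, the resulting
operator $T_\varepsilon$ satisfies \eqref{weak}, and
\[
T_\varepsilon\xi=\sum_{n_1,\dots,n_s}\hat f(n_1+\dots+n_s)\,
\hat\delta_\varepsilon(n_1)\cdots\hat\delta_\varepsilon(n_s)\,
\phi^1_{n_1}\cdots\phi^s_{n_s}\xi .
\]
Any factor can be moved next to $\xi$, so all the $n_k$ are bounded above in
the non-zero terms. Hence $|n_k|\le|n_1+\dots+n_s|+C_\xi$ there. Since $\hat f$
decays rapidly, dominated convergence applies as $\varepsilon\to0$, and
likewise for $T_\varepsilon^*\eta$. This settles $Y^a$ and $G$.

Finally, $2L(f)$ differs from $G(f)G(\chi)+G(\chi)G(f)$ by a scalar, if
$\chi\in C_c^\infty(J)$ equals $1$ on the support of $f$. So \eqref{weak} holds
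for $L(f)$.
\end{proof}

Let $\PP(J)\subset\M(J)$ be generated by the $e^{\ii Y^a(f)}$, and
$\N(J)\subset\M(J)$ by the $e^{\ii L(f)}$ and $e^{\ii G(f)}$, for
$f\in C_c^\infty(J)$. These two covariant families commute, and $\PP(J)$ is
even. The vacuum is separating, so they restrict faithfully to
$\Omega\otimes H_0^{\ell+2}$ and $H_{00}\otimes\Omega$ respectively. We thus
identify $\PP(J)$ with $\A_{\ell+2}(J)$, and $\N(J)$ with $\N_{00}(J)$. By
Lemma \ref{aff},
\[
\pi_i|_{\N(J)}=\bigoplus_j\pi_{ij}\otimes1,\qquad
\pi_i|_{\PP(J)}=\bigoplus_j1\otimes\pi_j^{\ell+2},
\]
where $\pi_{ij}$ is a normal representation with image $\N_{ij}(J)$. This makes
$H_{ij}$ a bimodule over $\N$.

\begin{proposition}\label{Nnet}
$\N$ is a net of hyperfinite III$_1$ factors on $H_{00}$, and $\N(J)_\ev$ is a
type III factor. In particular Theorem \ref{B} holds.
\end{proposition}
\begin{proof}
Only cyclicity is not inherited from $\M$. The projection onto the closure of
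$\bigvee_J\N(J)\Omega$ commutes with the rotations and with all locally smeared
fields. By a partition of unity it commutes with $\Vir$, so it is $1$. The even
parts form a net on the even subspace. Now apply Reminder \ref{net} and Lemma
\ref{dev}. As the range of an expectation from $\M(J)$, the factor $\N(J)$ is
injective, hence hyperfinite \cite{Co}.
\end{proof}

\begin{notation}
Put $M=\M(I)$, $N=\N(I)$ and $P=\PP(I)$. As $\A_k(I^c)$ is a type III factor,
its actions on $H_i^k$ and $H_0^k$ are equivalent. By duality,
$H_i^k\cong{}_\sigma H_0^k$ for an endomorphism $\sigma=\sigma_i^k$ of
$\A_k(I)$; we take $\sigma_0^k=\id$. Put
\[
\sigma_i=\id\otimes\sigma_i^\ell\in\End(M),\qquad
\lambda_j=\sigma_j^{\ell+2}\in\End(P).
\]
Then $K_i\cong{}_{\sigma_i}K_0$. By Reminder \ref{was} and Lemma \ref{comp}
these endomorphisms are irreducible, that is
$\sigma_i(M)'\cap M=\lambda_j(P)'\cap P=\C$, and
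\begin{equation}\label{su2}
\sigma_{i'}\sigma_i\simeq\bigoplus_{i''\in\langle i,i'\rangle_\ell}\sigma_{i''},
\qquad
\lambda_j\lambda_{j'}\simeq
\bigoplus_{j''\in\langle j,j'\rangle_{\ell+2}}\lambda_{j''}.
\end{equation}
\end{notation}

\subsection{Relative commutants}

\begin{lemma}\label{dil}
Let $v:K_0\to K_0$ or $v:H_{00}\to H_{ij}$ be a bounded map intertwining
$\N(I)_\ev$ and $\N(I^c)_\ev$. Then $L_0v\Omega=0$.
\end{lemma}
\begin{proof}
For $f\in C_c^\infty(I\cup I^c)$ and an energy eigenvector $\eta$,
\begin{equation}\label{vl}
(v\Omega,L(f)\eta)=(vL(f)\Omega,\eta).
\end{equation}
The vectors $L_n\eta$ are mutually orthogonal, and so are the $L_n\Omega$. By
Reminder \ref{sob}, both sides are therefore continuous for the Sobolev norm
$(\sum(1+|n|)^3|\hat f(n)|^2)^{1/2}$.

A continuous functional for this norm which kills $C_c^\infty(I\cup I^c)$ is a
distribution supported at the two endpoints. It involves no derivative of a
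Dirac mass, since $\sum n^2(1+|n|)^{-3}=\infty$. By Hahn-Banach, \eqref{vl}
holds for every smooth $f$ vanishing at the endpoints.

Take for $f$ the vector field of the dilations of $I$. Then $L(f)\Omega=0$, so
$v\Omega$ is in the kernel of the self-adjoint closure of $L(f)$. Let $U$ be
the representation of $\mathbf G$ generated by $L_0,L_{\pm1}$. We have shown
that its dilations fix $v\Omega$. For either translation group it follows that
$\|U(\tau_t)v\Omega-v\Omega\|$ is unchanged when $t$ is multiplied by a
positive number. Letting $t\to0$ shows that it vanishes (Mautner's argument).
So $U(\mathbf G)$ fixes $v\Omega$.
\end{proof}

\begin{proposition}\label{rel}
$P'\cap M=N$ and $(N_\ev)'\cap M=P$.
\end{proposition}
\begin{proof}
An element $x\in P'\cap M$ also commutes with $\PP(I^c)$. By Reminder
\ref{was}(b), it has the form $\bigoplus x_j\otimes1$ in \eqref{dec}. So
$x\Omega\in H_{00}\otimes\Omega=\overline{N\Omega}$.

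An element $x\in(N_\ev)'\cap M$ also commutes with $\N(I^c)_\ev$. By Lemma
\ref{dil} and \eqref{zero},
$x\Omega\in\Omega\otimes H_0^{\ell+2}=\overline{P\Omega}$.

In both cases Lemma \ref{dev}(a) concludes.
\end{proof}

\section{Absorption}

\subsection{Recall on automorphisms and expectations}

\begin{reminder}[Borchers \cite{B}]\label{bor}
A continuous one-parameter unitary group with semibounded generator which
normalizes a von Neumann algebra acts on it by inner automorphisms. In
particular, it acts trivially if the algebra is abelian.
\end{reminder}

\begin{reminder}[Combes-Delaroche \cite{CD}]\label{cd}
Two faithful normal conditional expectations of $A$ onto $B$ which agree on
$B'\cap A$ are equal.
\end{reminder}

\subsection{The multiplicity space of the vacuum}

\begin{definition}
For $\theta\in\End(M)$ and $\lambda\in\End(P)$, let $W(\theta,\lambda)$ be the
space of bounded maps $v:H_0^{\ell+2}\to K_0$ such that
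\[
va=\theta\lambda(a)v\quad(a\in P),\qquad va'=a'v\quad(a'\in\PP(I^c)).
\]
This is the multiplicity space of the irreducible $\PP$-bimodule $H_0^{\ell+2}$
in $K_0$, when $P$ acts through $\theta\lambda$. Its inner product is the
scalar $v_2^*v_1$, and its grading is $v\mapsto\Gamma v$. It is an
$\N$-bimodule: $x\in N$ acts by $v\mapsto\theta(x)v$, and $x'\in\N(I^c)$ by
$v\mapsto x'v$.
\end{definition}

\begin{lemma}\label{W}
\begin{enumerate}
\item[(a)] If $\theta\simeq\bigoplus\theta_\alpha$ in $M$ and
$\lambda\simeq\bigoplus\mu_\beta$ in $P$, then
$W(\theta,\lambda)\cong\bigoplus_{\alpha,\beta}W(\theta_\alpha,\mu_\beta)$.
\item[(b)] $W(\sigma_i,\lambda_j)\cong H_{ij}$ for $(i,j)\in\Lambda$.
\item[(c)] If $\theta\lambda=\id_P$, then $\theta(N)\subset N$ and
$W(\theta,\lambda)\cong{}_\rho H_{00}$, where $\rho=\theta|_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $s_\alpha\in M_\ev$ and $r_\beta\in P$ be the isometries of the two
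decompositions. The even isometries
$w_{\alpha\beta}=s_\alpha\theta_\alpha(r_\beta)\in M$ commute with $\M(I^c)$,
and their range projections add up to $1$. Since $r_\beta$ commutes with $N$,
\[
w_{\alpha\beta}\,\theta_\alpha(x\mu_\beta(a))=
\theta(x\lambda(a))\,w_{\alpha\beta}\qquad(x\in N,\ a\in P).
\]
So $(v_{\alpha\beta})\mapsto\sum w_{\alpha\beta}v_{\alpha\beta}$ is the
required unitary.

(b) Since ${}_{\sigma_i}K_0\cong K_i$, this is the multiplicity space of
$H_0^{\ell+2}$ in $\bigoplus_kH_{ik}\otimes{}_{\lambda_j}H_k^{\ell+2}$. Now
${}_{\lambda_j}H_k^{\ell+2}\cong H_j^{\ell+2}\boxtimes H_k^{\ell+2}$ contains
$H_0^{\ell+2}$ with multiplicity $\delta_{jk}$.

(c) The algebra $\theta(N)$ commutes with $\theta\lambda(P)=P$, so it lies in
$N$ by Proposition \ref{rel}. By \eqref{dec} and Reminder \ref{was}(b), the
elements of $W(\theta,\lambda)$ are the maps $\zeta\mapsto\eta\otimes\zeta$
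with $\eta\in H_{00}$.
\end{proof}

\subsection{Two factors and an intertwiner}
We now compare $\lambda_j$ and $\sigma_i|_P$ as homomorphisms from $P$ to
$M_\ev$.

\begin{lemma}\label{fac}
The algebras $\lambda_j(P)'\cap M_\ev$ and $\sigma_i(P)'\cap M_\ev$ are
infinite factors.
\end{lemma}
\begin{proof}
They contain the type III factors $N_\ev$ and $\sigma_i(N_\ev)$ respectively,
so they are infinite. A central element of the first commutes with $N_\ev$. By
Proposition \ref{rel} it lies in $\lambda_j(P)'\cap P=\C$.

Let $Q(J)$ be the algebra of even operators on $K_i$ commuting with
$\pi_i(\M(J^c))$ and $\pi_i(\PP(J))$. By duality, the second algebra is
isomorphic to $Q(I)$. Since $\PP(J^c)\subset\M(J^c)$, Reminder \ref{was}(b)
lets us replace $\pi_i(\PP(J))$ in this definition by
$\bigoplus_j1\otimes B(H_j^{\ell+2})$, which does not depend on $J$. Hence the
covariant family $Q(J)$ increases with $J$.

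Let $z$ be self-adjoint and central in $Q(I)$, and let $z_t$ be its conjugate
by a translation $\tau_t$ of $I$. For $t\ge0$ we have $z_t\in Q(I)$, so $z_t$
commutes with $z$. Conjugating again, all the $z_t$, $t\in\mathbb R$, commute
with each other. By Reminder \ref{bor}, $z_t=z$. This holds for both
translation groups, so $z$ commutes with $\mathbf G$. It therefore commutes
with $\pi_i(\M(J))$ for every $J$. These algebras act irreducibly on
$F\otimes H_i^\ell$, so $z$ is a scalar.
\end{proof}

\begin{lemma}\label{int}
For $(i,j)\in\Lambda$ there is a non-zero $y\in M_\ev$ with
$y\lambda_j(a)=\sigma_i(a)y$ for all $a\in P$.
\end{lemma}
\begin{proof}
By Lemma \ref{W}(b) there is an even isometry $v\in W(\sigma_i,\lambda_j)$. For
$b\in\M(I^c)$, the operator $E_v(b)=v^*bv$ commutes with $P$, so it lies in
$\PP(I^c)$. Thus $E_v$ is a normal conditional expectation of $\M(I^c)$ onto
$\PP(I^c)$. The relative commutant of this inclusion is $\N(I^c)$, by
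Proposition \ref{rel} for $I^c$. On it, $E_v$ is a normal state which vanishes
on odd elements.

The algebra $\N(I^c)_\ev$ has a separating vector in the even part of $H_{00}$,
so its normal states are vector states there. Hence the state above is given by
an even unit vector $\eta\in H_{00}$. Put $w\zeta=\eta\otimes\zeta$ for
$\zeta\in H_0^{\ell+2}$. The expectation $E_w(b)=w^*bw$ agrees with $E_v$ on
$\N(I^c)$. Average each of them with the faithful expectation of Lemma
\ref{dev}(a). Reminder \ref{cd} then gives $E_v=E_w$.

This equality says that the rule
\[
x(bw\zeta)=bv\zeta\qquad(b\in\M(I^c),\ \zeta\in H_0^{\ell+2})
\]
preserves inner products. The closed span of the $bw\zeta$ is invariant under
$\M(I^c)$, $P$ and $\Gamma$. Extend $x$ by zero on its orthogonal complement.
Then $x$ is non-zero and even, and it commutes with $\M(I^c)$. So $x\in M_\ev$.
Moreover $xa=\sigma_i\lambda_j(a)x$ for $a\in P$, since both sides send
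$bw\zeta$ to $bva\zeta$.

By \eqref{su2} there is an isometry $r\in P$ with $ra=\lambda_j^2(a)r$. The
operator $r^*\lambda_j(r)$ is a non-zero scalar, by the general Reminder
\ref{longo} below. Put $y=\sigma_i(r^*)x$. Then
\[
y\lambda_j(a)=\sigma_i(r^*\lambda_j^2(a))x=\sigma_i(a)y,\qquad
yr=\sigma_i(r^*\lambda_j(r))x\ne0. \qedhere
\]
\end{proof}

\subsection{The absorption theorem}

\begin{theorem}[Absorption]\label{abs}
For $(i,j)\in\Lambda$ there is an endomorphism $\theta_{ij}\simeq\sigma_i$ of
$M$ with $\theta_{ij}\lambda_j=\id_P$.
\end{theorem}
\begin{proof}
We use Connes' $2\times2$ matrix trick. Consider the commutant in $M_2(M_\ev)$
of the matrices $\mathrm{diag}(\lambda_j(a),\sigma_i(a))$, $a\in P$. Its two
diagonal corners are infinite factors, by Lemma \ref{fac}. It has a non-zero
off-diagonal element, by Lemma \ref{int}. So it is a factor, and its two
diagonal projections are infinite, hence equivalent. This means that, as
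homomorphisms $P\to M$,
\begin{equation}\label{eq}
\sigma_i|_P\simeq\lambda_j\qquad\text{for all }(i,j)\in\Lambda .
\end{equation}
Let $\iota$ be the inclusion of $P$ in $M$. The case $i=0$ gives
$\lambda_k\simeq\iota$ for integer $k$. Compose \eqref{eq} with $\lambda_j$,
and note that $\langle j,j\rangle_{\ell+2}$ consists of integers:
\[
\sigma_i\lambda_j\simeq\lambda_j^2\simeq
\bigoplus_{k\in\langle j,j\rangle_{\ell+2}}\lambda_k\simeq
\bigoplus_k\iota\simeq\iota .
\]
For the last step, take the isometries in the type III factor $N_\ev$, which
commutes with $P$. So $\mathrm{Ad}(u)\sigma_i\lambda_j=\iota$ for an even
unitary $u\in M$. Put $\theta_{ij}=\mathrm{Ad}(u)\sigma_i$.
\end{proof}

We take $\theta_{00}=\id$ and put $\rho_{ij}=\theta_{ij}|_N$. By Lemma \ref{W},
$\rho_{ij}$ is an endomorphism of $N$, and
\begin{equation}\label{rho}
{}_{\rho_{ij}}H_{00}\cong W(\theta_{ij},\lambda_j)\cong
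W(\sigma_i,\lambda_j)\cong H_{ij}.
\end{equation}

\section{Connes fusion and subfactors}

\subsection{Recall on subfactors}
For endomorphisms of a type III factor $R$, let $\Hom(\rho,\rho')$ be the space
of all $x\in R$ with $x\rho(\cdot)=\rho'(\cdot)x$, with no condition on parity.
Let $d(\rho)$ be the square root of the minimal index of $\rho(R)\subset R$.

\begin{reminder}[\cite{L1,LR}]\label{longo}
Let $\rho$ be irreducible, and let $r\in\Hom(\id,\rho^2)$ be an isometry. Then
$\rho$ is self-conjugate, $d(\rho)$ is finite, and $r^*\rho(r)$ is a scalar of
modulus $1/d(\rho)$. The dimension $d$ is additive and multiplicative.
\end{reminder}

By \eqref{su2}, the numbers $d(\sigma_i)$ are therefore finite. They form a
positive eigenvector of the adjacency matrix of a path with $\ell+1$ vertices,
and $d(\sigma_0)=1$. The same holds at level $\ell+2$. Hence
\begin{equation}\label{dim}
d(\sigma_i)=\frac{\sin(p\pi/m)}{\sin(\pi/m)},\qquad
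d(\lambda_j)=\frac{\sin(q\pi/(m+2))}{\sin(\pi/(m+2))}.
\end{equation}

\begin{reminder}[Popa \cite{Po}]\label{popa}
Let $\rho$ be a self-conjugate endomorphism of finite index of the hyperfinite
III$_1$ factor $R$. Suppose that it has finite depth, i.e.\ its powers contain
only finitely many inequivalent irreducibles. Put $A_n=\rho^n(R)'\cap R$. Then
$\rho(R)\subset R$ is isomorphic to the tensor product of $R$ with the II$_1$
inclusion $(\bigcup\rho(A_n))''\subset(\bigcup A_{n+1})''$, formed with the
unique tracial state.
\end{reminder}

Popa's theorem assumes that the type II and type III principal graphs coincide.
This is automatic in finite depth; see \cite{I} and \cite[\S\S2--3]{Ma}.

\subsection{The fusion rules}

\begin{proof}[Proof of Theorem \ref{A}]
Put $\theta=\theta_{ij}$ and $\theta'=\theta_{i'j'}$, with restrictions $\rho$
and $\rho'$ to $N$. We have
$(\theta'\theta)(\lambda_j\lambda_{j'})=\theta'\lambda_{j'}=\id_P$. Hence
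\[
H_{ij}\boxtimes H_{i'j'}\cong{}_{\rho'\rho}H_{00}
\cong W(\theta'\theta,\lambda_j\lambda_{j'})
\cong\bigoplus_{i'',j''}W(\sigma_{i''},\lambda_{j''})
\cong\bigoplus_{i'',j''}H_{i''j''},
\]
with $i''\in\langle i,i'\rangle_\ell$ and $j''\in\langle j,j'\rangle_{\ell+2}$.
The first step is \eqref{rho} with Lemma \ref{comp}(b). The second is Lemma
\ref{W}(c). The third is Lemma \ref{W}(a) with \eqref{su2}. The last is Lemma
\ref{W}(b), which applies because $i''-j''\in\Z$.
\end{proof}

By Lemma \ref{comp}(a), the same rule reads
\begin{equation}\label{fus}
\rho_{i'j'}\rho_{ij}\simeq\bigoplus_{i'',j''}\rho_{i''j''}.
\end{equation}

\subsection{Irreducibility and index of the subfactors}

\begin{lemma}\label{conj}
There is an isometry $t\in\Hom(\id,\rho_{ij}^2)$ such that $t^*\rho_{ij}(t)$ is
a scalar of modulus $1/(d(\sigma_i)d(\lambda_j))$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_{ij}$ and $\lambda=\lambda_j$. By \eqref{su2} there are
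isometries $s\in\Hom(\id_M,\theta^2)$ and $r\in\Hom(\id_P,\lambda^2)$. Put
$t=sr$. For $a\in P$ and $x\in N$,
\[
ta=s\lambda^2(a)r=\theta^2\lambda^2(a)t=at,\qquad tx=sxr=\theta^2(x)t .
\]
So $t\in P'\cap M=N$, and $t\in\Hom(\id,\rho_{ij}^2)$. Since $s^*\theta(s)$ is
a scalar and $r^*=\theta\lambda(r^*)$,
\[
t^*\theta(t)=r^*\,s^*\theta(s)\,\theta(r)
=s^*\theta(s)\cdot\theta\big(\lambda(r^*)r\big).
\]
Apply Reminder \ref{longo} to $\theta$ and to $\lambda$.
\end{proof}

\begin{lemma}\label{novac}
$\Hom(\id,\rho_{ij})=0$ unless $(i,j)=(0,0)$.
\end{lemma}
\begin{proof}
Let $x\ne0$ belong to this space. By \eqref{rho}, regard it as a map
$H_{00}\to H_{ij}$. It intertwines $N$ and $\N(I^c)_\ev$, and $x\Omega\ne0$. By
Lemma \ref{dil}, $x\Omega$ is a lowest weight vector of weight $0$.

By \eqref{zero}, it remains to exclude $(i,j)=(\frac\ell2,\frac\ell2+1)$. In
that case $x\Omega$ is odd, so $x$ is odd because $\Omega$ is separating. There
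is an isomorphism $V:H_{00}\to H_{ij}$ of ungraded $\Vir$-modules, proportional
to a unitary, with $V\Omega=x\Omega$. It intertwines $N$ and $\N(I^c)$ in the
ordinary sense. It agrees with $x$ on $N\Omega$, so $V=x$. Thus the invertible
operator $x$ commutes with the odd elements of $\N(I^c)$. By locality it also
anticommutes with them, so they all vanish. This is absurd, since
$\N(I^c)\Omega$ is dense in $H_{00}$.
\end{proof}

\begin{proposition}\label{irr}
The $\rho_{ij}$, for $(i,j)\in\Lambda$, are irreducible, self-conjugate and
pairwise inequivalent. Moreover $d(\rho_{ij})=d(\sigma_i)d(\lambda_j)$.
\end{proposition}
\begin{proof}
Let $\rho=\rho_{ij}$ and $\rho'=\rho_{i'j'}$, and let $t$ be as in Lemma
\ref{conj}. The map $x\mapsto xt$ sends $\Hom(\rho,\rho')$ into
$\Hom(\id,\rho'\rho)$. It is injective, because $\rho'(t^*)xt=x\rho(t^*)t$ is a
non-zero multiple of $x$. By Lemma \ref{novac}, the dimension of
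$\Hom(\id,\rho'\rho)$ is the multiplicity of $\rho_{00}$ in \eqref{fus}, namely
$\delta_{ii'}\delta_{jj'}$. This gives irreducibility and inequivalence. The
rest follows from Lemma \ref{conj} and Reminder \ref{longo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\rho=\rho_{ij}$ and $H=H_{ij}$. By \eqref{rho} and Theorem \ref{B}, the
inclusion is isomorphic to $\rho(N)\subset N$. These factors are hyperfinite of
type III$_1$ by Proposition \ref{Nnet}. Proposition \ref{irr} and \eqref{dim}
give irreducibility and the index. The depth is finite by \eqref{fus}, since
$\Lambda$ is finite. So Reminder \ref{popa} applies, and it remains to identify
the algebras $A_n$.

By \eqref{fus}, even isometries decompose $\rho^n$ into copies of the
$\rho_{kl}$. The same isometries decompose
$H^{\boxtimes n}\cong{}_{\rho^n}H_{00}$ into copies of the $H_{kl}$. By
Proposition \ref{irr}, $A_n$ is the direct sum of the full matrix algebras on
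the multiplicity spaces. The graded $\Vir$-modules $H_{kl}$ are irreducible,
and they are pairwise non-isomorphic by the same proposition. Hence
$A_n=\End_{\Vir}(H^{\boxtimes n})$. By Lemma \ref{comp}(b), the map
$\rho:A_n\to A_{n+1}$ is $z\mapsto z\boxtimes1$, and the inclusion
$A_n\subset A_{n+1}$ is $z\mapsto1\boxtimes z$.

This is the stated II$_1$ inclusion with the tensor factors in reverse order.
To obtain the stated order, apply the result to $I^c$. The subfactors for $I$
and $I^c$ are isomorphic by M\"obius covariance. The graded flip
$x\otimes y\mapsto(-1)^{\partial x\,\partial y}y\otimes x$ identifies
$X\boxtimes Y$ formed over $I$ with $Y\boxtimes X$ formed over $I^c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} H.-J. Borchers, \emph{Energy and momentum as observables in quantum
field theory}, Comm. Math. Phys. 2 (1966).
\bibitem{CKL} S. Carpi, Y. Kawahigashi, R. Longo, \emph{Structure and
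classification of superconformal nets}, Ann. Henri Poincar\'e 9 (2008);
arXiv:0705.3609.
\bibitem{CW} S. Carpi, M. Weiner, \emph{On the uniqueness of diffeomorphism
symmetry in conformal field theory}, Comm. Math. Phys. 258 (2005).
\bibitem{CD} F. Combes, C. Delaroche, \emph{Groupe modulaire d'une esp\'erance
conditionnelle dans une alg\`ebre de von Neumann}, Bull. Soc. Math. France 103
(1975).
\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of
Math. 104 (1976).
\bibitem{GKO} P. Goddard, A. Kent, D. Olive, \emph{Unitary representations of
the Virasoro and super-Virasoro algebras}, Comm. Math. Phys. 103 (1986).
\bibitem{GW} R. Goodman, N. Wallach, \emph{Projective unitary positive-energy
representations of $\mathrm{Diff}(S^1)$}, J. Funct. Anal. 63 (1985).
\bibitem{G} B. Gui, \emph{Unbounded field operators in categorical extensions
of conformal nets}, arXiv:2010.03095.
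\bibitem{I} M. Izumi, \emph{On type II and type III principal graphs of
subfactors}, Math. Scand. 73 (1993).
\bibitem{KW} V. Kac, M. Wakimoto, \emph{Unitarizable highest weight
representations of the Virasoro, Neveu-Schwarz and Ramond algebras}, Lecture
Notes in Phys. 261, Springer, 1986.
\bibitem{K} S. K\"oster, \emph{Local nature of coset models}, Rev. Math. Phys.
16 (2004); arXiv:math-ph/0303054.
\bibitem{L1} R. Longo, \emph{Index of subfactors and statistics of quantum
fields I, II}, Comm. Math. Phys. 126 (1989) and 130 (1990).
\bibitem{L2} R. Longo, \emph{Conformal subnets and intermediate subfactors},
Comm. Math. Phys. 237 (2003).
\bibitem{LR} R. Longo, J. Roberts, \emph{A theory of dimension}, K-Theory 11
(1997).
\bibitem{Ma} T. Masuda, \emph{Classification of Roberts actions of strongly
amenable C$^*$-tensor categories on the injective factor of type III$_1$},
arXiv:1611.00476.
\bibitem{Mc} R. McRae, \emph{A general mirror equivalence theorem for coset
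vertex operator algebras}, arXiv:2107.06577.
\bibitem{O} OpenAI, \emph{Strongly rational unitary vertex operator algebras
and conformal nets}, preprint, September 2026, github.com/openai/math.
\bibitem{P} S. Palcoux, \emph{Neveu-Schwarz and operators algebras III:
Subfactors and Connes fusion}, arXiv preprint, October 2010.
\bibitem{Po} S. Popa, \emph{Classification of subfactors and their
endomorphisms}, CBMS Regional Conf. Ser. Math. 86, AMS, 1995.
\bibitem{T} M. Takesaki, \emph{Conditional expectations in von Neumann
algebras}, J. Funct. Anal. 9 (1972).
\bibitem{W} A. Wassermann, \emph{Operator algebras and conformal field theory
III}, Invent. Math. 133 (1998).
\bibitem{X1} F. Xu, \emph{Algebraic coset conformal field theories}, Comm.
Math. Phys. 211 (2000); arXiv:math/9810035.
\bibitem{X2} F. Xu, \emph{Mirror extensions of local nets}, Comm. Math. Phys.
270 (2007); arXiv:math/0505367.
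\end{thebibliography}

\end{document}
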